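\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{rmk}{Remark}[section]
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\numberwithin{equation}{section}
\newcommand{\na}{\nabla}

\begin{document}

\title[Positive curvature of asymptotically conical Ricci expanders]
{A short proof of curvature positivity for asymptotically conical gradient expanding Ricci solitons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an elementary proof of the theorem, due to Cao--Xie and Chan--Ma--Zhang, that a three-dimensional gradient Ricci expander has positive sectional curvature whenever it is asymptotic to a cone of positive scalar curvature. The same proof gives the extension by Cao--Xie to locally conformally flat expanders of every dimension. It rests on comparing the scalar curvature with $e^{2f/n}$, on Chebyshev's sum inequality, and on a second derivative test for the potential $f$ where the scalar curvature is largest. The only analytic tool is the maximum principle for functions.
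\end{abstract}

\maketitle

\section{Introduction}

A \emph{gradient expanding Ricci soliton}, or \emph{expander}, is a complete connected Riemannian manifold $(M^n,g)$ together with a smooth \emph{potential function} $f$ for which $Rc+\na^2f$ is a negative constant multiple of $g$. We scale the metric so that
\begin{equation}\label{eq:soliton}
	Rc+\na^2 f=-\tfrac12 g .
\end{equation}

Expanders describe how the Ricci flow can emerge self-similarly from a cone. Bryant \cite{Bryant} found rotationally symmetric, asymptotically conical examples on $\mathbb R^n$ with either sign of curvature, and Cao \cite{Cao} found K\"ahler examples. The positively curved case is the best understood, through the symmetry theorem of Chodosh \cite{Chodosh} and the existence and uniqueness theory of Deruelle \cite{Deruelle}. It is therefore useful to be able to read off positivity of the curvature from the cone.

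In dimension three, the pinching estimate of Hamilton \cite{Ha95} and Ivey \cite{Ivey}, as localized by B.-L. Chen \cite{Chen}, shows that complete shrinking and steady solitons have nonnegative sectional curvature. Bryant's examples show that expanders need a further hypothesis. Cao and Xie \cite[Theorems 1.1 and 1.2]{CX} proved that a condition on the scalar curvature of the cone suffices.

\begin{thm}\label{thm:3D}
	If a non-compact gradient expanding Ricci soliton $(M^3,g,f)$ is $C^2$-asymptotic to a cone of positive scalar curvature, then its sectional curvature is positive.
\end{thm}

\begin{rmk}
	Chan, Ma and Zhang had obtained this conclusion earlier, for non-flat three-dimensional expanders with $-o(r^{-2})\le R\le o(r^{-1})$, where $R$ is the scalar curvature and $r$ the distance to a point; see \cite[Theorem 1.11 and Corollary 1.16]{CMZ}. We do not treat that weaker hypothesis.
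\end{rmk}

The higher-dimensional statement of \cite{CX} is as follows.

\begin{thm}\label{thm:LCF}
	If a non-compact, locally conformally flat gradient expanding Ricci soliton $(M^n,g,f)$, $n\ge4$, is $C^2$-asymptotic to a cone of positive scalar curvature, then its curvature operator is positive.
\end{thm}

The purpose of this paper is to prove both theorems by one short argument. Let $\mu$ be the least eigenvalue of the curvature operator. As in \cite{CMZ,CX}, we show in turn that $R>0$, that $\mu\ge0$, and that $\mu>0$. The idea of minimizing $\mu/R$ in the second step is taken from \cite[Lemma 2.2]{CMZ} and \cite{CX}, and similar quotients appear in \cite{ELM,PW}. Each of the three steps is simplified.

\smallskip
\begin{itemize}
	\item The inequality $R>0$ is quoted in \cite{CX} from Chan \cite{Chan}, whose proof goes through an integral criterion. Here it follows directly from the fact that $R$ and $e^{2f/n}$ are supersolutions of the same linear equation.

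	\smallskip
	\item For $\mu\ge0$, the general argument of \cite{CX} first establishes $Rc\ge0$, and must find the signs of two cubic polynomials in the Ricci eigenvalues $\lambda_1\le\dots\le\lambda_n$; one cubic suffices when $n=3$. We replace all of this by the inequality $\Delta_f\mu\le-\mu-\frac{2}{n-1}\lambda_1\lambda_2$.

	\smallskip
	\item For $\mu>0$, the proof in \cite{CX} passes to the Ricci flow, applies Hamilton's strong maximum principle for systems, splits the metric locally, extends the splitting by real analyticity, and carries it to the cone. We use the scalar maximum principle and differentiate $f$ twice along one curve.
\end{itemize}

\medskip
\noindent{\bf Organization of the Paper.} Section \ref{sec:pre} states the standard facts that we quote. Section \ref{sec:proof} contains the proof of Theorems \ref{thm:3D} and \ref{thm:LCF}. The Appendix records what the asymptotic cone implies about the curvature at infinity.

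\section{Preliminaries}\label{sec:pre}

We write $Rm$, $Rc$, $R$ and $W$ for the Riemann, Ricci, scalar and Weyl curvatures, and set $\Delta_f=\Delta-\na_{\na f}$. Components refer to orthonormal frames, with the sign convention that $K_{ij}=R_{ijij}$ is the sectional curvature of $e_i\wedge e_j$.

\subsection{Asymptotic cones}
Given a closed Riemannian manifold $(\Sigma^{n-1},\bar g)$, put $E_s=(s,\infty)\times\Sigma$. The cone over $\Sigma$ is $E_0$ with the metric $g_c=dr^2+r^2\bar g$, and its dilations are $\rho_\tau(r,\sigma)=(\tau r,\sigma)$. We use the same notion of convergence as \cite{CX}, in which no rate is required.

\begin{defn}\label{defn:cone}
	The manifold $(M,g)$ is \emph{$C^2$-asymptotic} to $(E_0,g_c)$ if the complement of some compact subset of $M$ is parametrized by a diffeomorphism $\Phi$ defined on some $E_s$, with $r\to\infty$ corresponding to infinity in $M$, such that $\tau^{-2}\rho_\tau^*\Phi^*g\to g_c$ in $C^2_{\rm loc}(E_0)$ as $\tau\to\infty$.
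\end{defn}

\subsection{Curvature when the Weyl tensor vanishes}
Suppose that $n\ge3$ and $W=0$, which is automatic for $n=3$. Let $e_1,\dots,e_n$ be an orthonormal eigenbasis of $Rc$ at a point, with eigenvalues $\lambda_1\le\dots\le\lambda_n$. By the Ricci decomposition of $Rm$, the curvature operator is diagonal in the basis $\{e_i\wedge e_j\}_{i<j}$, with eigenvalues
\begin{equation}\label{eq:K}
	K_{ij}=\frac1{n-2}\Big(\lambda_i+\lambda_j-\frac{R}{n-1}\Big)\qquad(i\ne j).
\end{equation}
Its least eigenvalue is thus $\mu=K_{12}$. This is a continuous function on $M$, and it is also the least sectional curvature. Since $\lambda_i=\sum_{j\ne i}K_{ij}$, we have
\begin{equation}\label{eq:lambda1}
	\lambda_1\ge(n-1)\mu .
\end{equation}

\subsection{Basic identities on Ricci expanders}
The following consequences of \eqref{eq:soliton} are classical; see \cite{Ha95,ELM,PW}. The last one is Hamilton's evolution equation for the curvature \cite{Ha86}, written on a soliton.

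\begin{lem}\label{lem:identities}
	Every solution of \eqref{eq:soliton} satisfies
	\begin{gather}
		\Delta f=-\tfrac n2-R,\qquad \na R=2Rc(\na f),\qquad \Delta_fR=-R-2|Rc|^2, \label{eq:R}\\
		\Delta_fR_{ijkl}=-R_{ijkl}-\sum_{p,q}\big(R_{ijpq}R_{klpq}+2R_{ipkq}R_{jplq}-2R_{iplq}R_{jpkq}\big). \label{eq:Rm}
	\end{gather}
\end{lem}

\subsection{The maximum principle of Hopf and Calabi}
A continuous function $u$ satisfies $\Delta_fu\le h$ \emph{in the barrier sense} if near each point $p$ there is a smooth function $\tilde u\ge u$ with $\tilde u(p)=u(p)$ and $\Delta_f\tilde u(p)\le h(p)$. If $u$ has a local minimum at $p$, then so does $\tilde u$, and therefore $h(p)\ge0$.

\begin{lem}\label{lem:max}
	Let $u\ge0$ be a continuous function on the connected manifold $M$ which vanishes at some point. Then $u\equiv0$ in each of the following cases:
	\begin{itemize}
		\item[(a)] $u$ is smooth and $\Delta_fu\le cu$ for a continuous function $c$;
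		\item[(b)] $\Delta_fu\le0$ in the barrier sense.
	\end{itemize}
\end{lem}

Case (a) is Hopf's theorem \cite[Theorem 3.5]{GT} for the operator $\Delta_f-\max\{c,0\}$. Case (b) is due to Calabi \cite{Calabi}.

\section{Positive curvature of Ricci expanders with vanishing Weyl tensor}\label{sec:proof}

By Lemma \ref{lem:cone}, Theorems \ref{thm:3D} and \ref{thm:LCF} are special cases of the next statement.

\begin{thm}\label{thm:main}
	Let $(M^n,g,f)$, $n\ge3$, be a non-compact gradient expanding Ricci soliton with $W\equiv0$. Assume that
	\begin{equation}\label{eq:infinity}
		R>0\ \text{ outside a compact set},\qquad \lim_{x\to\infty}R=0,\qquad \liminf_{x\to\infty}\frac{\mu}{R}\ge0 .
	\end{equation}
	Then $\mu>0$ on $M$.
\end{thm}

We begin with a differential inequality for $\mu$.

\begin{lem}\label{lem:mu}
	On an expander of dimension $n\ge3$ with $W\equiv0$, we have in the barrier sense
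	\[
		\Delta_f\mu\le-\mu-\frac{2}{n-1}\lambda_1\lambda_2 .
	\]
\end{lem}

\begin{proof}
	Take the eigenbasis $e_1,\dots,e_n$ at a point $p$ and make it parallel along the geodesics through $p$. Near $p$, the smooth function $\tilde\mu=Rm(e_1,e_2,e_1,e_2)$ satisfies $\tilde\mu\ge\mu$, with equality at $p$. Since the curvature operator is diagonal at $p$, equation \eqref{eq:Rm} gives there
	\[
		\Delta_f\tilde\mu=\Delta_fR_{1212}=-\mu-2\Big(K_{12}K_{21}+\sum_{k\ge3}K_{1k}K_{2k}\Big);
	\]
	compare \cite[Proposition 3.1]{Zhang}. By \eqref{eq:K}, the two lists of $n-1$ numbers
	\[
		x=(K_{12},K_{13},\dots,K_{1n}),\qquad y=(K_{21},K_{23},\dots,K_{2n})
	\]
	are nondecreasing, and their sums are $\lambda_1$ and $\lambda_2$. The lemma now follows from Chebyshev's sum inequality:
	\[
		(n-1)\sum_ix_iy_i-\lambda_1\lambda_2=\sum_{i<j}(x_j-x_i)(y_j-y_i)\ge0. \qedhere
	\]
\end{proof}

The proof of Theorem \ref{thm:main} has three parts.

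\medskip
\noindent{\bf Part I:} The scalar curvature is positive.

\begin{proof}[Proof of $R>0$]
	Put $\varphi=e^{2f/n}$. From \eqref{eq:R} and $|Rc|^2\ge R^2/n$ we get
	\begin{align*}
		\Delta_f\varphi&=\tfrac2n\Big(\Delta f-\big(1-\tfrac2n\big)|\na f|^2\Big)\varphi\le-\big(1+\tfrac2nR\big)\varphi,\\
		\Delta_fR&\le-\big(1+\tfrac2nR\big)R.
	\end{align*}
	Suppose that the compact set $\{R\le0\}$ is nonempty. Then $R/\varphi$ attains a minimum $-a\le0$ on $M$. The function $u=R+a\varphi$ is nonnegative, has a zero, and satisfies $\Delta_fu\le-(1+\frac2nR)u$. By Lemma \ref{lem:max}(a), $u\equiv0$. This is impossible, because $u\ge R>0$ near infinity.
\end{proof}

\noindent{\bf Part II:} The curvature operator is nonnegative.

\begin{proof}[Proof of $\mu\ge0$]
	If $\mu<0$ somewhere, then by \eqref{eq:infinity} the function $\mu/R$ attains a minimum $-\epsilon<0$ at some point $p$. Thus $\mu+\epsilon R$ is nonnegative and vanishes at $p$. By Lemma \ref{lem:mu} and \eqref{eq:R},
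	\[
		\Delta_f(\mu+\epsilon R)\le-(\mu+\epsilon R)-\frac2{n-1}\lambda_1\lambda_2-2\epsilon|Rc|^2
	\]
	in the barrier sense. The right side must be nonnegative at $p$, so at that point
	\begin{equation}\label{eq:atp}
		0<\epsilon|Rc|^2\le-\frac{\lambda_1\lambda_2}{n-1}.
	\end{equation}
	In particular $\lambda_1<0<\lambda_2$. By \eqref{eq:lambda1} we have $-\lambda_1/(n-1)\le-\mu=\epsilon R$, so \eqref{eq:atp} yields $|Rc|^2\le R\lambda_2$. In other words,
	\[
		\sum_{j=1}^n\lambda_j(\lambda_j-\lambda_2)\le0 .
	\]
	But the term with $j=1$ is positive and all the others are nonnegative, a contradiction.
\end{proof}

\noindent{\bf Part III:} The curvature operator is positive.

\begin{proof}[Proof of $\mu>0$]
	By Part II we have $0\le\lambda_1\le\lambda_2$, so Lemma \ref{lem:mu} gives $\Delta_f\mu\le0$. Suppose that $\mu$ has a zero. Then $\mu\equiv0$ by Lemma \ref{lem:max}(b). Every point is now a minimum of $\mu$, so Lemma \ref{lem:mu} forces $\lambda_1\lambda_2\le0$ everywhere. Hence $\lambda_1\equiv0$, and \eqref{eq:K} gives $\lambda_2=R/(n-1)>0$. The kernel of $Rc$ is therefore a smooth line field on $M$.

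	Since $R$ is positive and tends to zero at infinity, the set $Z$ of its maximum points is nonempty and compact. Choose $p\in Z$ minimizing $f|_Z$. Let $e$ be a unit vector field spanning $\ker Rc$ near $p$, and let $\gamma$ be its integral curve with $\gamma(0)=p$. By \eqref{eq:R},
	\[
		\langle\na R,e\rangle=2Rc(\na f,e)=0 .
	\]
	So $\gamma$ stays in $Z$, and $f\circ\gamma$ has a minimum at $0$.

	At $p$ we also have $2Rc(\na f)=\na R=0$. Thus $\na f(p)$ is a multiple of $e$, and so is orthogonal to $\na_ee$. Using \eqref{eq:soliton} and $Rc(e,e)=0$, we reach the contradiction
	\[
		0\le(f\circ\gamma)''(0)=\na^2f(e,e)+\langle\na f,\na_ee\rangle=-\tfrac12 .
	\]
	This proves Theorem \ref{thm:main}.
\end{proof}

\begin{rmk}
	Part I does not use $W\equiv0$. Its conclusion is known under weaker hypotheses; see Chan \cite{Chan}, and also Bamler--Chen \cite[Theorem 2.3]{BC}. Comparing $R$ with a function of the potential is a familiar way to bound it from below once $R\ge0$ is known \cite{CLY,Chan}. The exponent $2/n$ allows the comparison without knowing the sign of $R$. Our use of Chebyshev's inequality is related to an averaging step of Z.-H. Zhang \cite[Lemma 2.1]{Zhang}, who reduces a different curvature polynomial to the case $\lambda_3=\dots=\lambda_n$.
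\end{rmk}

\begin{rmk}
	The condition $R\to0$ enters only in Part III, and it cannot be dropped from Theorem \ref{thm:main}. The product of a line with a positively curved two-dimensional expander has $R>0$ and $\mu\equiv0$.
\end{rmk}

\appendix
\section{Curvature along a conical end}

\begin{lem}\label{lem:cone}
	Let $(M^n,g)$, $n\ge3$, have $W\equiv0$ and be $C^2$-asymptotic to a cone of positive scalar curvature. Then \eqref{eq:infinity} holds.
\end{lem}

\begin{proof}
	A subscript $c$ refers to the cone. The curvature tensors of the metrics $\tau^{-2}\rho_\tau^*\Phi^*g$ converge to that of $g_c$ uniformly on $\{1\}\times\Sigma$. Hence $W_c=0$ there, and
	\[
		\tau^2R\big(\Phi(\tau,\sigma)\big)\to R_c(1,\sigma),\qquad
		\tau^2\mu\big(\Phi(\tau,\sigma)\big)\to\mu_c(1,\sigma)
	\]
	as $\tau\to\infty$, uniformly in $\sigma$. Since $R_c>0$ and $\Sigma$ is compact, $R$ is positive near infinity and tends to zero.

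	On any cone, $Rm_c(\partial_r,\cdot,\cdot,\cdot)=0$. Thus $\partial_r$ is a Ricci eigenvector with eigenvalue $0$, and every plane containing it has zero curvature. Applying \eqref{eq:K} to these planes shows that the remaining Ricci eigenvalues all equal $R_c/(n-1)>0$. By \eqref{eq:K} again, $\mu_c=0$. Therefore $\mu/R\to0$ at infinity.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BC} R. H. Bamler and E. Chen, \emph{Degree theory for 4-dimensional asymptotically conical gradient expanding solitons}, arXiv:2305.03154.

\bibitem{Bryant} R. L. Bryant, \emph{Ricci flow solitons in dimension three with $SO(3)$-symmetries}, unpublished notes, 2005.

\bibitem{Calabi} E. Calabi, \emph{An extension of E. Hopf's maximum principle with an application to Riemannian geometry}, Duke Math. J. \textbf{25} (1958), 45--56.

\bibitem{Cao} H.-D. Cao, \emph{Limits of solutions to the K\"ahler--Ricci flow}, J. Differential Geom. \textbf{45} (1997), 257--272.

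\bibitem{CX} H.-D. Cao and J. Xie, \emph{Curvature pinching of asymptotically conical gradient expanding Ricci solitons}, arXiv:2510.05075.

\bibitem{Chan} P.-Y. Chan, \emph{Curvature estimates and gap theorems for expanding Ricci solitons}, Int. Math. Res. Not. IMRN (2023); arXiv:2001.11487.

\bibitem{CMZ} P.-Y. Chan, Z. Ma and Y. Zhang, \emph{Hamilton--Ivey estimates for gradient Ricci solitons}, arXiv:2112.11025.

\bibitem{Chen} B.-L. Chen, \emph{Strong uniqueness of the Ricci flow}, J. Differential Geom. \textbf{82} (2009), 363--382.

\bibitem{Chodosh} O. Chodosh, \emph{Expanding Ricci solitons asymptotic to cones}, Calc. Var. Partial Differential Equations \textbf{51} (2014), 1--15.

\bibitem{CLY} B. Chow, P. Lu and B. Yang, \emph{Lower bounds for the scalar curvatures of noncompact gradient Ricci solitons}, C. R. Math. Acad. Sci. Paris \textbf{349} (2011), 1265--1267.

\bibitem{Deruelle} A. Deruelle, \emph{Smoothing out positively curved metric cones by Ricci expanders}, Geom. Funct. Anal. \textbf{26} (2016), 188--249.

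\bibitem{ELM} M. Eminenti, G. La Nave and C. Mantegazza, \emph{Ricci solitons: the equation point of view}, Manuscripta Math. \textbf{127} (2008), 345--367.

\bibitem{GT} D. Gilbarg and N. S. Trudinger, \emph{Elliptic partial differential equations of second order}, Classics in Mathematics, Springer, Berlin, 2001.

\bibitem{Ha86} R. S. Hamilton, \emph{Four-manifolds with positive curvature operator}, J. Differential Geom. \textbf{24} (1986), 153--179.

\bibitem{Ha95} R. S. Hamilton, \emph{The formation of singularities in the Ricci flow}, Surveys in Differential Geometry, Vol. II, International Press, 1995, 7--136.

\bibitem{Ivey} T. Ivey, \emph{Ricci solitons on compact three-manifolds}, Differential Geom. Appl. \textbf{3} (1993), 301--307.

\bibitem{PW} P. Petersen and W. Wylie, \emph{On the classification of gradient Ricci solitons}, Geom. Topol. \textbf{14} (2010), 2277--2300.

\bibitem{Zhang} Z.-H. Zhang, \emph{Gradient shrinking solitons with vanishing Weyl tensor}, Pacific J. Math. \textbf{242} (2009), 189--200; arXiv:0807.1582.

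\end{thebibliography}

\end{document}
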